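\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\w}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Vanishing viscosity and detachment from the wall for plane magnetohydrodynamics flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

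\begin{abstract}
We study the plane magnetohydrodynamics flow of a perfect gas between two insulated no-slip walls, when both viscosities and the magnetic diffusivity are of order $\eps\to0$. Boundary layer theory predicts an ideal flow in the same interval, joined to the walls by thin Hartmann layers. We show that this prediction fails. Without heat conduction, the heat released in the layers pushes the gas off the walls. On a time interval independent of $\eps$, the solutions converge at the rate $\sqrt\eps$ to the solution of a free boundary problem for ideal magnetohydrodynamics. In the limit, a cushion of zero density, infinite temperature and positive thickness separates the gas from each moving wall. We also prove detachment for data of any size when the bulk viscosity is fixed, and we rule out the classical limit for a gas with vanishing heat conductivity.
\end{abstract}

\section{Introduction}

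Magnetohydrodynamics (MHD) describes a conducting fluid and the magnetic field that it carries. If the flow depends on one space variable $x$ and the $x$-component of the field equals one, the equations are
\begin{equation}\label{mhd}
\begin{split}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+\big(\rho u^2+p+\tfrac12|\bb|^2\big)_x=\lambda u_{xx},\\
&(\rho\w)_t+(\rho u\w-\bb)_x=\mu\w_{xx},\\
&\bb_t+(u\bb-\w)_x=\nu\bb_{xx},\\
&(\rho\theta)_t+(\rho u\theta)_x-(\kappa\theta_x)_x+pu_x=\lambda u_x^2+\mu|\w_x|^2+\nu|\bb_x|^2 .
\end{split}
\end{equation}
Here $\rho$, $\theta$ and $u$ are the density, the temperature and the longitudinal velocity, and $\w,\bb\in\mathbb R^2$ are the transverse velocity and field. The constants $\lambda,\mu,\nu>0$ are the bulk viscosity, the shear viscosity and the magnetic diffusivity, and $\kappa\ge0$ is the heat conductivity. The gas is perfect, with
\[
p=R\rho\theta,\qquad R>0,\qquad \gamma:=1+R,\qquad a:=R/\gamma\in(0,1).
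\]
We pose \eqref{mhd} in $Q_T=\Omega\times(0,T)$, $\Omega=(0,1)$, with
\begin{equation}\label{ibc}
\begin{split}
&(\rho,u,\w,\bb,\theta)|_{t=0}=(\rho_0,u_0,\w_0,\bb_0,\theta_0),\\
&(u,\bb,\kappa\theta_x)|_{x=0,1}=0,\qquad \w(0,t)=\w^-(t),\quad \w(1,t)=\w^+(t).
\end{split}
\end{equation}

The large-data theory for fixed coefficients goes back to Kazhikhov and Shelukhin \cite{KS}. Zhou, Qin and Qu \cite{ZQQ} obtained global strong solutions of \eqref{mhd}--\eqref{ibc} when $\kappa$ is bounded below by a multiple of $1+\theta^q$, $q>0$. For $\kappa=0$, Li and Li \cite{LL} solved the Cauchy problem.

Most results on small dissipation in \eqref{mhd} let a single coefficient vanish. Fan, Jiang and Nakamura \cite{FJN} justified the limit $\mu\to0$. In \cite{ZQQ}, which is the starting point of this paper, $\rho$, $1/\rho$ and $\theta$ are bounded uniformly in $\mu$. It is also shown there that, for $\w_0=\bb_0=0$, the boundary layer is thinner than $\mu^\alpha$ for every $\alpha<1/2$. See \cite{QYYZ,YZ} for related results, and \cite{JZ} for the limit $\nu\to0$ in a reduced model.

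Less is known when viscosity and diffusivity vanish together at a no-slip wall. Liu, Xie and Yang \cite{LXY} justified the Prandtl expansion for incompressible flow with a tangential field. Cui, Li and Xie \cite{CLX} treated isentropic flow with a field transverse to the wall, under a Neumann condition that prevents layers of order one. Li, Tang and Tang \cite{LTT} gave a conditional criterion of Kato type for isentropic flow. In all of these works the limit flow fills the original domain.

For \eqref{mhd}--\eqref{ibc} the classical prediction is of the same kind. Hartmann layers of thickness $\sqrt{\mu\nu}$ should form at the walls (see \cite{GP}). Outside them the flow should be ideal and should obey Stewartson's condition \cite{St}:
\begin{equation}\label{stew}
\bar u=0,\qquad \bar\bb=\mp\sqrt{\mu/\nu}\,(\bar\w-\w^\pm)\qquad\text{at the wall with velocity }\w^\pm .
\end{equation}
We show that this picture is wrong for a gas between insulated walls, and for $\kappa=0$ we find the true limit. The reason is as follows. A Hartmann layer produces heat at a rate of order one, in a mass of gas that tends to zero. The internal energy per unit length is $p/R$, and the pressure must balance that of the outer flow. The heat can therefore be stored only in a region whose length is of order one. We know of no earlier result of this kind.

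We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\Omega)$ and $L^\infty(\Omega)$, and we put $D=\partial_t+u\partial_x$ and $v=1/\rho$. The mass coordinate is $y(x,t)=\int_0^x\rho\,dx'$, with inverse $x(y,t)$. We always assume that
\begin{equation}\label{data}
\begin{split}
&\rho_0,\theta_0,\w_0\in H^1(\Omega),\quad u_0,\bb_0\in H_0^1(\Omega),\quad \min\rho_0>0,\quad\min\theta_0>0,\\
&\textstyle\int_\Omega\rho_0\,dx=1,\quad \w^\pm\in C^1([0,\infty)),\quad \w_0(0)=\w^-(0),\quad\w_0(1)=\w^+(0).
\end{split}
\end{equation}
The main regime is
\begin{equation}\label{scal}
\lambda=k\eps,\qquad\mu=m\eps,\qquad\nu=\eps/m,\qquad\kappa=0,\qquad\eps\to0,
\end{equation}
where $k,m>0$ are arbitrary fixed numbers.

The limit problem consists of the ideal MHD equations for $0<y<1$,
\begin{equation}\label{ideal}
\bar v_t=\bar u_y,\quad \bar u_t+\big(\bar p+\tfrac12|\bar\bb|^2\big)_y=0,\quad \bar\w_t=\bar\bb_y,\quad(\bar v\bar\bb)_t=\bar\w_y,\quad(\bar p\bar v^\gamma)_t=0,
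\end{equation}
with $\bar v,\bar p>0$ and with the initial data \eqref{ibc} written in the mass coordinate. The gas occupies the interval $\ell^-(t)<x<1-\ell^+(t)$, where $\ell^\pm(0)=0$. At $y=0$ we require
\begin{equation}\label{fb}
\dot\ell^-=\bar u,\qquad \frac{d}{dt}(\ell^-\bar\bb)+\zeta\bar\bb=\bar\w-\w^-,\qquad \frac1R\frac{d}{dt}(\ell^-\bar p)+\bar p\,\dot\ell^-=\zeta|\bar\bb|^2 .
\end{equation}
At $y=1$ we require the same with $(\ell^+,-\bar u,-\bar\bb,\w^+)$ in place of $(\ell^-,\bar u,\bar\bb,\w^-)$. The coefficient
\[
\zeta=\zeta(|\bar\bb|^2,\bar p)=m^{-1}+O(|\bar\bb|^2)
\]
comes from the layer profile of Lemma \ref{profile}, and the boundary values of a solution are required to lie in its domain. The last two conditions in \eqref{fb} are Faraday's law and the first law of thermodynamics for a massless cushion between the wall and the gas.

Set $\bar x(y,t)=\ell^-(t)+\int_0^y\bar v\,dy'$. Let $\bar y(\cdot,t)$ be its inverse, extended by $0$ and $1$ to the cushions, and let $\bar\rho=\bar y_x$. Thus $\bar\rho=0$ in the cushions. To solve the limit problem we assume, for compatibility, that
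\begin{equation}\label{flat}
\begin{split}
&\text{the initial data are smooth and are constant near each wall,}\\
&\text{and $\w^\pm$, extended as constants to $t\le0$, are smooth.}
\end{split}
\end{equation}

\begin{theorem}\label{main}
Let \eqref{data} hold and let $\kappa=0$.

(i) For all $\lambda,\mu,\nu>0$, problem \eqref{mhd}--\eqref{ibc} has a unique global strong solution. It has $\rho,\theta>0$, and for every $T$
\[
(\rho,u,\w,\bb,\theta)\in C([0,T];H^1(\Omega)),\qquad (u_t,\w_t,\bb_t,u_{xx},\w_{xx},\bb_{xx})\in L^2(Q_T).
\]

(ii) If \eqref{flat} holds, then for some $T>0$ problem \eqref{ideal}--\eqref{fb} has a solution of class $C^2([0,1]\times[0,T])$, and
\begin{equation}\label{gap}
C^{-1}\ell^\pm(t)\le\int_0^t|\w^\pm(t')-\w^\pm(0)|^2dt'\le C\ell^\pm(t),\qquad 0\le t\le T .
\end{equation}

(iii) Take any $C^2$ solution of \eqref{ideal}--\eqref{fb}. There are $T_0,\eps_0,C>0$ such that, under \eqref{scal}, for $\eps\le\eps_0$ and $t\le T_0$,
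\begin{equation}\label{rate}
\int_\Omega\Big[\rho\big(|x-\bar x|^2+|u-\bar u|^2+|\w-\bar\w|^2\big)+|\bb-\bar\bb|^2+\frac{|p-\bar p|^2}{1+p}\Big]dx\le C\eps ,
\end{equation}
where the barred functions are evaluated at $(y(x,t),t)$. Moreover,
\begin{equation}\label{rhorate}
\|\rho(\cdot,t)-\bar\rho(\cdot,t)\|_{L^1(\Omega)}\le C\eps^{1/3}.
\end{equation}
If $(\sU,\sW,\sB)$ is the profile of Lemma \ref{profile} with parameters $(\bar\bb,\bar p)(0,t)$, then for every $L>0$
\begin{equation}\label{layerrate}
\int_0^{T_0}\sup_{0\le\xi\le L}\big|(u,\w-\w^-,\bb)(\eps\xi,t)-(\sU,\sW,\sB)(\xi,t)\big|^2dt\le C_L\eps ,
\end{equation}
and the corresponding estimate holds at $x=1$.
\end{theorem}

\begin{remark}
The data need not be small, do not depend on $\eps$, and contain no initial layer. The gas may start at rest in a uniform state. By \eqref{gap}, it leaves a wall as soon as the velocity of that wall changes.
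\end{remark}

The proof of (iii) uses the relative energy method of Dafermos \cite{Da} with a boundary corrector, as in \cite{Ka,Su}. It meets three difficulties.

First, the temperature becomes infinite on a set of positive length, and the physical entropy does not see the energy stored there. We use instead the quantity $p^{1/\gamma}$, the borderline member of Harten's family of entropies \cite{Ha}.

Second, the limit density jumps to zero across a free boundary, so a comparison at equal $x$ is too crude. A comparison at equal $y$ collapses the cushion to a point. We use comparison functions that depend on $y$ and are affine in $x-\bar x$. They describe the gas and the cushion at once, and they call for a uniform upper bound on the density, which we prove along the way.

Third, the layer is not the linear Hartmann layer, because gas streams out of it at a speed of order one. Its profile solves a singular system of ordinary differential equations. The pressure of the profile decreases in its tail, and this sign is what closes the estimate.

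We next turn to the thickness of the layer. The following notion is adapted from \cite{FS,ZQQ}.

\begin{definition}
A function $\delta(\eps)\downarrow0$ is a BL-thickness on $[0,T]$ if the solutions converge uniformly on $(\delta(\eps),1-\delta(\eps))\times(0,T)$, but not on $Q_T$, to a continuous limit with positive density.
\end{definition}

\begin{theorem}\label{thick}
Let \eqref{data} hold and let $\kappa=0$. In each of the following cases there is no BL-thickness on $[0,T]$.

(i) Assume \eqref{scal} and \eqref{flat}. Let $T\le T_0$, and suppose that $\w^-$ is not constant on $[0,T]$. Then $\ell^-(T)>0$, and for each interval $J\subset(0,\ell^-(T))$ and all small $\eps$,
\[
\int_J\rho(x,T)\,dx\le C\eps^{1/3},\qquad \sup_J\theta(\cdot,T)\ge c_J\,\eps^{-1/3},\qquad c_J>0 .
\]

(ii) Let $\lambda>0$ be fixed, $\mu=m\eps$ and $\nu=\eps/m$. Let $E_0$ be the total initial energy, and suppose that
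\begin{equation}\label{shear}
\Big|\int_0^{t_0}(\w^+-\w^-)\,dt\Big|>2\sqrt{2E_0}\qquad\text{for some }t_0<T .
\end{equation}
Then there is $\ell_*>0$ such that
\[
\liminf_{\eps\to0}\big[x(\delta,T)+1-x(1-\delta,T)\big]\ge\ell_*\qquad\text{for every }\delta\in(0,1/2).
\]
\end{theorem}

In (ii) the data and the time $T$ are of arbitrary size. Condition \eqref{shear} holds eventually for every Couette flow, that is, for constant $\w^+\neq\w^-$.

Our last result concerns heat conducting gases, such as those of \cite{ZQQ}.

\begin{theorem}\label{nogo}
Consider strong solutions of \eqref{mhd}--\eqref{ibc} on $Q_T$ with fixed data \eqref{data}. Let $\kappa=\kappa_0\,\hat\kappa(\theta)$ with $\hat\kappa$ continuous on $[0,\infty)$, and let $\mu,\nu,\kappa_0\to0$ and $\lambda\to\bar\lambda\ge0$ at arbitrary rates. Suppose that $\w$ stays bounded. Suppose also that the solutions converge locally uniformly in $\Omega\times[0,T]$ to a limit of class $C^1(\overline{Q_T})$ with $\bar u=0$ at the walls. Then
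\[
(\bar\w-\w^\pm)\cdot\bar\bb=0\qquad\text{at the walls.}
\]
In particular, a flow satisfying \eqref{stew} with a fixed ratio $\mu/\nu$ can be such a limit only in the trivial case where $\bar\bb=0$ and $\bar\w=\w^\pm$ at the walls.
\end{theorem}

\begin{remark}
Theorem \ref{nogo} excludes the classical limit when $\kappa>0$, but we do not identify the actual limit in that case. We also do not show that $T_0$ in Theorem \ref{main}(iii) can be taken as large as the lifespan of the ideal flow.
\end{remark}

Section 2 contains the proof of Theorem \ref{main}. Theorems \ref{thick} and \ref{nogo} are proved in Sections 3 and 4. The problem is invariant under $(x,u,\bb)\mapsto(1-x,-u,-\bb)$, so we give the details only at the left wall.

\section{The proof of Theorem \ref{main}}

\subsection{A priori estimates and proof of Theorem \ref{main}(i)}

Local existence and uniqueness follow from the usual contraction argument in the variables $(y,t)$; compare \cite{LL}. The lifespan depends only on the coefficients, the $H^1$ norms, the lower bounds of $v$ and $\theta$, and the $C^1$ norms of $\w^\pm$. It is therefore enough to prove a priori estimates. We use the integrating factor of \cite{KS} and the effective fluxes of \cite{LL}. Put
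\[
\tau=\lambda u_x-p,\qquad\sigma=\tau-\tfrac12|\bb|^2,\qquad \mathbf G=\bb+\mu\w_x,\qquad q=\mu|\w_x|^2+\nu|\bb_x|^2 .
\]
In the variables $(y,t)$ we have $v_t=u_y$, $u_t=\sigma_y$, $\w_t=\mathbf G_y$ and, for $\kappa=0$,
\begin{equation}\label{ode}
\lambda v_t=\tau v+R\theta,\qquad\theta_t=\lambda^{-1}\tau(\tau v+R\theta)+vq .
\end{equation}

\begin{lemma}\label{basic}
Let $\mu$ be bounded above. For any $\kappa\ge0$, the total energy
\[
E(t)=\int_\Omega\big(\rho\theta+\tfrac12\rho u^2+\tfrac12\rho|\w|^2+\tfrac12|\bb|^2\big)dx
\]
is bounded on $[0,T]$ independently of the coefficients. If $\kappa=0$, there is a constant $K$, depending on $\lambda$ but not on $\mu$ or $\nu$, such that in the variables $(y,t)$
\begin{equation}\label{lower}
Kv\ge1+\int_0^t\theta\,dt',\qquad K\theta\ge1+\int_0^tvq\,dt',
\end{equation}
and such that $\iint_{Q_T}(\tau^2+q)\,dxdt\le K$.
\end{lemma}

\begin{proof}
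Let $\hat\w=(1-x)\w^-+x\w^+$, and let $\hat E$ be $E$ with $\w-\hat\w$ in place of $\w$. Then
\[
\frac{d\hat E}{dt}=(\w^+-\w^-)\cdot\Big(\int_\Omega\bb\,dx+\mu(\w^+-\w^-)\Big)-\int_\Omega\rho(\w-\hat\w)\cdot(\hat\w_t+u\hat\w_x)\,dx\le C(1+\hat E),
\]
which bounds $E$. Next let $\phi(y,t)=\int_0^t\sigma\,dt'$, so that $\phi_y=u-u_0$. We have $\int_0^1v\,dy=1$ and
\[
\frac d{dt}\int_0^1\phi v\,dy=-\int_0^1\big(R\theta+\tfrac12v|\bb|^2+u(u-u_0)\big)dy .
\]
Hence $|\phi|\le C$. By \eqref{ode},
\begin{align*}
(e^{-\phi/\lambda}v)_t&=\lambda^{-1}e^{-\phi/\lambda}\big(R\theta+\tfrac12v|\bb|^2\big),\\
(e^{-R\phi/\lambda}\theta)_t&=e^{-R\phi/\lambda}\big(\lambda^{-1}v\tau^2+\tfrac R{2\lambda}\theta|\bb|^2+vq\big).
\end{align*}
Integration in $t$ gives \eqref{lower}. Integration of the second identity in $y$ and $t$ gives the last bound.
\end{proof}

\begin{lemma}
For $\kappa=0$ and fixed $\lambda,\mu,\nu$, the $H^1$ norm of $(v,u,\w,\bb,\theta)$ is bounded on $[0,T]$.
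\end{lemma}

\begin{proof}
In this proof the constants depend on $\lambda,\mu,\nu$. Set
\[
Y_0=1+\|(\sigma,\mathbf G,\bb_x)\|^2,\qquad Y=Y_0+\|p\|^2,\qquad Z=\int_0^1(\sigma_y^2+|\mathbf G_y|^2)\,dy+\|\bb_{xx}\|^2 .
\]
Since $\|\bb\|_\infty^2\le C\|\bb_x\|$, Lemma \ref{basic} gives $\int_0^TY_0\,dt\le C$. Since also $\rho\le K$, we have
\[
\|(\tau,\w_x)\|^2+\|\bb\|_\infty^4\le CY_0,\quad\|u_x\|^2\le CY,\quad\|(\sigma,\tau,\mathbf G,\w_x,\bb_x)\|_\infty^2\le C(Y_0+Z).
\]
Write $\mathbf H=\w_x+\nu\bb_{xx}$. We differentiate $v\sigma=\lambda u_y-R\theta-\frac12v|\bb|^2$ and $v\mathbf G=v\bb+\mu\w_y$ in time and test with $\sigma$ and $\mathbf G$. We also test the induction equation with $\bb_{xx}$ and the pressure equation with $p$. This gives
\begin{align*}
\frac12\frac d{dt}\|\sigma\|^2+\lambda\int_0^1\sigma_y^2dy&=-\int_\Omega\sigma\big[R\tau u_x+Rq+\bb\cdot\mathbf H+\tfrac12(\sigma-|\bb|^2)u_x\big]dx,\\
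\frac12\frac d{dt}\|\mathbf G\|^2+\mu\int_0^1|\mathbf G_y|^2dy&=\int_\Omega\big[\mathbf G\cdot\mathbf H-\tfrac12u_x|\mathbf G|^2\big]dx+\mu\,\mathbf G\cdot\w_t\Big|_{x=0}^{x=1},\\
\frac12\frac d{dt}\|\bb_x\|^2+\nu\|\bb_{xx}\|^2&=\int_\Omega\big[\bb_{xx}\cdot(u_x\bb-\w_x)-\tfrac12u_x|\bb_x|^2\big]dx,\\
\frac12\frac d{dt}\|p\|^2&=\int_\Omega p\big[\lambda^{-1}(R\tau-\tfrac12p)(\tau+p)+Rq\big]dx .
\end{align*}
The last integral contains $-p^3/(2\lambda)$, so it is at most $C\int_\Omega(|\tau|^3+q^{3/2})dx$. Each right-hand side is therefore at most $C(Y_0+Z)^{1/2}(Y_0Y)^{1/2}$. Thus $\dot Y+cZ\le CY_0Y$, and $\sup Y+\int_0^TZ\,dt\le C$.

It follows that $\tau$ and $\sqrt q$ are bounded in $L^2(0,T;L^\infty)$. The linear system \eqref{ode} then bounds $v$ and $\theta$. Consequently $\tau,\w_x,\bb_x$ are bounded in $L^2(0,T;H^1)$ as functions of $y$. The coefficients of \eqref{ode} are now bounded in $L^1(0,T;H^1)$, and this bounds $(v,\theta)$ in $H^1$.
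\end{proof}

The two lemmas prove Theorem \ref{main}(i).

\subsection{The layer profile}

Fix a compact interval $\Pi\subset(0,\infty)$ whose interior contains the initial pressures at both walls. Given $\beta\in\mathbb R^2$ and $\pi\in\Pi$, write $s=|\beta|^2$. We look for a steady massless layer in the variable $\xi=x/\eps>0$:
\begin{equation}\label{layer}
\begin{split}
&\sP+\tfrac12|\sB|^2-k\sU'=\pi+\tfrac12s,\qquad \sB+m\sW'=\beta,\qquad m^{-1}\sB'+\sW-\sU\sB=\zeta\beta,\\
&\sU\sP'+\gamma\sP\sU'=R\sQ,\qquad \sQ:=k\sU'^2+m|\sW'|^2+m^{-1}|\sB'|^2,
\end{split}
\end{equation}
with $(\sU,\sW,\sB)(0)=0$. The number $\zeta$ is part of the unknown.

\begin{lemma}\label{profile}
There are $s_0,L_0,c,C>0$ and a positive function $\zeta\in C^6([0,s_0]\times\Pi)$, with $\zeta(0,\pi)=1/m$, for which the following holds. For $s\le s_0$ and $\pi\in\Pi$, problem \eqref{layer} with $\zeta=\zeta(s,\pi)$ has a solution that tends, as $\xi\to\infty$, to
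\begin{equation}\label{limits}
\big(U_\infty,\ (\zeta+U_\infty)\beta,\ \beta,\ \pi\big),\qquad U_\infty=a\zeta s/\pi .
\end{equation}
Let $(U^c,W^c,B^c,P^c)$ be the difference between $(\sU,\sW,\sB,\sP)$ and this limit. Then:

(a) This difference, its $\xi$-derivative and $\sB''$ are bounded by $C|\beta|e^{-\xi/2}$. Its first derivatives in $(\beta,\pi)$ are bounded by $Ce^{-\xi/2}$.

(b) $|\sU|\le Cs$, $|\sP'|\le Cse^{-\xi/2}$ and $\sQ\ge cse^{-4\xi}$.

(c) $\sU\ge cs$ and $\sP'\le0$ for $\xi\ge L_0$.
\end{lemma}

\begin{proof}
We seek the solution in the form
\[
\sU=sV,\qquad\sW=\frac\beta m\int_0^\xi n\,d\xi',\qquad\sB=(1-n)\beta,\qquad\sP=\pi+s\big(kY+n-\tfrac12n^2\big).
\]
The first three equations in \eqref{layer} hold, with $\zeta=h(0)/m$, provided that
\begin{equation}\label{slow}
n'=-h,\quad h'=-n+ms\big[(1-n)Y+Vh\big],\quad V'=Y,\qquad n(0)=1,\quad V(0)=0 .
\end{equation}
The fourth holds provided that
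\begin{equation}\label{fast}
ksVY'=F:=-\gamma\pi Y+\frac Rm(n^2+h^2)+s\big[Vh(1-n)-\gamma Y(n-\tfrac12n^2)-kY^2\big].
\end{equation}

\emph{Reduction to a regular system.} Consider the vector field whose $(n,h,V)$-components are $sV$ times the right-hand sides of \eqref{slow}, whose $Y$-component is $F/k$, and whose $\pi$-component is zero. At $s=0$ it has the manifold of equilibria
\[
Y=\cY_0:=R(n^2+h^2)/(m\gamma\pi),
\]
on which $F_Y=-\gamma\pi<0$. We apply Fenichel's theorem \cite[Theorem 9.1]{Fe}. It states that, for each finite $N$, a compact piece of such a normally hyperbolic manifold persists for small $s$ as a locally invariant graph, jointly of class $C^N$ in $s$ and the base variables.

On a large box we thus obtain a $C^{10}$ function $\cY(n,h,V,\pi,s)$ that equals $\cY_0$ at $s=0$. Invariance means that every solution of \eqref{slow} with $Y=\cY$ also satisfies \eqref{fast}. At $n=h=0$ the invariance equation reads $(\gamma\pi+O(s))\cY=0$, so $\cY$ vanishes there. Hence $\cY=n\cY_1+h\cY_2$ with $\cY_1,\cY_2\in C^9$.

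\emph{Existence.} Let $\mathcal X$ be the space of continuous functions on $[0,\infty)$ with $\sup e^{\xi/2}|f|<\infty$. We solve \eqref{slow} and $Y=\cY$ for $n,h,n',h',Y\in\mathcal X$, where $V=\int_0^\xi Y$. The factorization of $\cY$ makes this a $C^9$ equation between Banach spaces. At $s=0$ it has the solution
\[
n=h=e^{-\xi},\qquad V=R(1-e^{-2\xi})/(m\gamma\pi).
\]
The linearization there is triangular. Its $(n,h)$-part is $n'+h=f_1$, $h'+n=f_2$, with $n(0)$ given. This is uniquely solvable in $\mathcal X$: one integrates the equation for $n-h$ from infinity and the equation for $n+h$ from zero.

The implicit function theorem now gives a solution for $s\le s_0$ that is $C^9$ in $(s,\pi)$. This yields (a), the first two bounds in (b), the first bound in (c), and the properties of $\zeta$.

\emph{Signs.} Let $A=n+h$ and $A_1=n-h$. Since $|Y|\le C(|n|+|h|)$,
\[
A'=-A+O(s)(|A|+|A_1|),\qquad A_1'=A_1+O(s)(|A|+|A_1|).
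\]
In particular $(A,A_1)$ never vanishes. For small $s$ we get $(4A_1^2-A^2)'>0$. As $4A_1^2-A^2$ tends to zero, it follows that $|A_1|<|A|/2$.

Since $A(0)>0$, we conclude that $A>0$, $h\ge A/4$, $|n|\le A$ and $A'\ge-2A$. Therefore $\sQ\ge sA^2/(2m)\ge cse^{-4\xi}$. Moreover $\cY-\cY_0=O(s)$ in $C^1$, so $|Y'|\le C(A+s)A$. Hence
\[
\sP'=s\big(kY'-(1-n)h\big)\le0
\]
once $\xi$ is large and $s$ is small.

\emph{The limits.} The equations \eqref{layer} imply
\[
R^{-1}(\sP\sU)'=\big[\tfrac12\sU|\sB|^2-(\pi+\tfrac12s)\sU+\beta\cdot\sW+(\zeta\beta-\sW)\cdot\sB\big]' .
\]
Integration over $(0,\infty)$ gives $\pi U_\infty/R=-\pi U_\infty+\zeta s$, that is, $U_\infty=a\zeta s/\pi$. The third equation in \eqref{layer} gives the limit of $\sW$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}

Let $p_*$ and $\w_*$ be the initial values of $p$ and $\w$ at the left wall, and introduce
\[
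\g=\big(p_*-\bar p-\tfrac12|\bar\bb|^2,\ \bar\bb\big),\qquad\h=(\bar u,\ \bar\w-\w_*),\qquad\mathbf f(\g)=\bar p^{-1/\gamma}(1,\bar\bb).
\]
The matrix
\[
M(\g)=\nabla_\g\mathbf f=\gamma^{-1}\bar p^{-1-1/\gamma}(1,\bar\bb)\otimes(1,\bar\bb)+\bar p^{-1/\gamma}\operatorname{diag}(0,1,1)
\]
is symmetric and positive definite. With $S(y)=\bar v\bar p^{1/\gamma}$, which is fixed by the data, \eqref{ideal} becomes the symmetric hyperbolic system
\[
SM(\g)\g_t=\h_y,\qquad\h_t=\g_y .
\]

Extend the data by constants to $y\in\mathbb R$. The Cauchy problem has a smooth local solution with finite speed of propagation \cite[Chapter 2]{Ma}, and for a short time this solution is constant near $y=0$ and $y=1$. It therefore suffices to solve the boundary problem on $y>0$, with $S$ constant and $(\g,\h)=0$ for $t\le0$. For a short time the resulting solutions have disjoint regions of disturbance and can be glued.

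Put $\Lambda=\ell^-\bar p^{1/\gamma}$. The last condition in \eqref{fb} is equivalent to
\begin{equation}\label{Lam}
\dot\Lambda=j(\g):=a\,\bar p^{-a}\zeta|\bar\bb|^2\ge0 .
\end{equation}
Since $(\ell^-,\ell^-\bar\bb)=\Lambda\mathbf f(\g)$, the other two conditions become
\begin{equation}\label{bc2}
\h=\Lambda M(\g)\g_t+B_0\g+\mathbf n(\g)+\mathbf z_0\qquad\text{at }y=0 .
\end{equation}
Here $B_0=m^{-1}\operatorname{diag}(0,1,1)$, $\mathbf z_0=(0,\w^--\w_*)$, and $\mathbf n$ is a $C^6$ function with $\mathbf n=O(|\bar\bb|^2)$.

For $T\le1$, define
\[
[\g,\h]_N=\sum_{i+i'\le N}\sup_{t\le T}\|\partial_t^i\partial_y^{i'}(\g,\h)\|_{L^2(0,\infty)}+\|(\g,\h)|_{y=0}\|_{H^N(0,T)} .
\]

\begin{lemma}\label{linear}
Let $A(y,t)$ be symmetric and close to $SM(0)$ in $W^{1,\infty}$. Let $\sL(t)\ge0$ be symmetric, with $|\dot\sL|$ small. Suppose that $(\g,\h)$ vanishes for $t\le0$ and solves
\begin{equation}\label{lin}
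A\g_t-\h_y=\mathbf F,\quad\h_t=\g_y\quad(y>0),\qquad\h=\sL\g_t+B_0\g+\mathbf z\quad(y=0).
\end{equation}
Then $[\g,\h]_0\le C\|\mathbf F\|_{L^1(0,T;L^2)}+C\|\mathbf z\|_{L^2(0,T)}$.
\end{lemma}

\begin{proof}
The equations in $y>0$ give
\begin{equation}\label{two}
\begin{split}
&\frac12\frac d{dt}\int(\g\cdot A\g+|\h|^2)\,dy+\g\cdot\h|_{y=0}=\int\big(\g\cdot\mathbf F+\tfrac12\g\cdot A_t\g\big)dy,\\
&\frac d{dt}\int\h\cdot A\g\,dy+\tfrac12(\g\cdot A\g+|\h|^2)|_{y=0}=\int\big(\h\cdot\mathbf F+\h\cdot A_t\g-\tfrac12\g\cdot A_y\g\big)dy .
\end{split}
\end{equation}
At $y=0$ we have $\g\cdot\h\ge\frac12\frac d{dt}(\g\cdot\sL\g)-\frac12|\dot\sL||\g|^2-|\g||\mathbf z|$. Add a small fixed multiple of the second identity to the first, and apply Gronwall's inequality.
\end{proof}

We now iterate. Let $(\hat\g,\hat\h)$ vanish for $t\le0$ and satisfy $[\hat\g,\hat\h]_4\le\varrho$, with $\varrho$ small. Consider \eqref{lin} with $\mathbf F=0$ and
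\[
A=SM(\hat\g),\qquad \sL=\Big(\int_0^tj(\hat\g(0,t'))\,dt'\Big)M(\hat\g(0,t))\ge0,\qquad\mathbf z=\mathbf n(\hat\g(0,t))+\mathbf z_0 .
\]
The derivatives of $\hat\g$ up to order three are bounded by $C\varrho$, and
\[
\|\sL\|_{H^4(0,T)}+\|\mathbf n(\hat\g)\|_{H^4(0,T)}\le C\varrho^2 .
\]
Apply Lemma \ref{linear} to $\partial_t^i(\g,\h)$ for $i\le4$. The commutators $[\partial_t^i,A]\g_t$ and $[\partial_t^i,\sL]\g_t$ are at most $C\varrho[\g,\h]_4$ in the required norms. The $y$-derivatives are recovered from $\g_y=\h_t$ and $\h_y=A\g_t$. We obtain
\begin{equation}\label{ball}
[\g,\h]_4\le C\varrho^2+C\|\mathbf z_0\|_{H^4(0,T)} .
\end{equation}

This linear problem is solvable. For $\Phi=\int_0^t\g\,dt'$ it is the wave equation $A\Phi_{tt}=\Phi_{yy}$ with a point mass $\sL$ at $y=0$. If the coefficients are smooth and $\sL$ is positive definite, Galerkin's method and differentiation in $t$ give a smooth solution, with finite speed of propagation. In general we mollify the coefficients and $\mathbf z$, replace $\sL$ by $\sL+\delta I$, and pass to the limit. The estimate \eqref{ball} is uniform in these approximations.

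Choose $\varrho$ small, and then $T$ small. By \eqref{ball}, the map $(\hat\g,\hat\h)\mapsto(\g,\h)$ preserves the ball of radius $\varrho$. The difference of two images solves \eqref{lin} with
\[
\mathbf F=-(A_1-A_2)\g_{2,t},\qquad\mathbf z=(\sL_1-\sL_2)\g_{2,t}+\mathbf n(\hat\g_1)-\mathbf n(\hat\g_2).
\]
By Lemma \ref{linear}, the map has Lipschitz constant $C\varrho<1$ in $[\,\cdot\,]_0$. The ball is complete in this norm, so there is a fixed point. It is the required $C^2$ solution.

It remains to prove \eqref{gap}. Write $|\cdot|_t$ for the $L^2(0,t)$ norm of a trace at $y=0$. By \eqref{Lam}, $\ell^-(t)$ is comparable to $|\bar\bb|_t^2$. Lemma \ref{linear} gives $|\g|_t\le C\varrho|\g|_t+C|\mathbf z_0|_t$, and hence $|\bar\bb|_t\le C|\mathbf z_0|_t$.

Conversely, \eqref{Lam} and \eqref{bc2} give $|\h-\mathbf z_0|_t\le C|\bar\bb|_t$. In particular $|\bar u|_t\le C|\bar\bb|_t$. Since $|\g\cdot\h|\le(|\bar u|+|\bar\bb|)(|\g|+|\h|)$, the identities \eqref{two} yield $|(\g,\h)|_t\le C|\bar\bb|_t$. Therefore $|\mathbf z_0|_t\le C|\bar\bb|_t$, and \eqref{gap} follows. \qed

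\subsection{Proof of Theorem \ref{main}(iii)}

In this subsection the constants $c,C$ depend on $k,m,R$ and the limit solution, but not on $\eps$ or $T_0$. Barred functions are evaluated at $(y(x,t),t)$. Thus $D$ acts on them as $\partial_t$, and $\partial_x$ acts as $\rho\partial_y$. Since $\bb_0$ vanishes at the walls,
\[
\alpha:=\max_{t\le T_0}\big(|\bar\bb(0,t)|+|\bar\bb(1,t)|\big)\le CT_0 .
\]
By \eqref{Lam}, $\ell^\pm\ge0$, so $0\le\bar x\le1$. Also $\bar x_t=\bar u$.

\medskip\noindent\emph{Comparison functions.} Put
\[
d=x-\bar x,\qquad\omega=\frac{\bar u_y}{\bar v}=-\frac{\bar p_t}{\gamma\bar p},\qquad\mathbf e=\frac{\bar\w_y}{\bar v}=\bar\bb_t+\omega\bar\bb .
\]
Then $|d|\le1$, $Dd=u-\bar u$ and $d_x=1-\rho\bar v$. Define
\[
(U^o,W^o,B^o,P^o)=(\bar u+\omega d,\ \bar\w+\mathbf ed,\ \bar\bb,\ \bar p).
\]
These functions satisfy
\begin{equation}\label{outer}
U^o_x=\omega+\rho\,\omega_yd,\qquad W^o_x=\mathbf e+\rho\,\mathbf e_yd .
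\end{equation}

Let $(\beta,\pi)=(\bar\bb,\bar p)(0,t)$. At $x=0$ we have $d=-\ell^-$. By \eqref{fb} and \eqref{Lam}, at $x=0$,
\[
U^o=\dot\ell^--\omega\ell^-=a\zeta|\beta|^2/\pi=U_\infty,\qquad W^o=\w^-+(\zeta+U_\infty)\beta .
\]
So the wall values of $(U^o,W^o-\w^-,B^o,P^o)$ are exactly the limits \eqref{limits}.

Fix a smooth function $\chi$, with $0\le\chi\le1$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $x\le\frac12$ set
\[
(U,W,B,P)=(U^o,W^o,B^o,P^o)+\chi(x)\,(U^c,W^c,B^c,P^c)(x/\eps;\beta,\pi).
\]
For $x\ge\frac12$ use the reflected construction. Then $(U,W,B)$ satisfies the same boundary conditions as $(u,\w,\bb)$. For small $T_0$ we also have $c\le P\le C$.

From now on $\xi=\operatorname{dist}(x,\partial\Omega)/\eps$. Pointwise formulas are written for $x\le\frac12$. Where $\chi\ne1$, the correctors and their derivatives are exponentially small in $1/\eps$, so the cutoff only causes errors of order $\eps$.

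\medskip\noindent\emph{Relative energy.} Put $(\tilde u,\tilde\w,\tilde\bb)=(u-U,\w-W,\bb-B)$, $r=p/P$, and
\[
\Psi(r)=r-1-\gamma(r^{1/\gamma}-1),\qquad\Psi_a(r)=a(r-1)-(r^a-1).
\]
Both functions are comparable to $(r-1)^2/(1+r)$ on $r>0$. Let
\[
X=(\sqrt\lambda\,u_x,\sqrt\mu\,\w_x,\sqrt\nu\,\bb_x),\qquad\bar X=(\sqrt\lambda\,U_x,\sqrt\mu\,W_x,\sqrt\nu\,B_x),
\]
and define
\begin{gather*}
\cR=\int_\Omega\Big(\tfrac12\rho\tilde u^2+\tfrac12\rho|\tilde\w|^2+\tfrac12|\tilde\bb|^2+\frac PR\Psi(r)\Big)dx,\\
\cD=\int_\Omega\min(1,r^{-a})\,|X-\bar X|^2dx,\qquad\cM=\int_\Omega\rho d^2dx .
\end{gather*}
At $t=0$ both $d$ and the correctors vanish, so $\cR(0)=\cM(0)=0$.

\begin{lemma}\label{rel}
We have
\[
\dot\cR+\int_\Omega r^{-a}|X-r^a\bar X|^2dx=I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=\int_\Omega\big[\tilde u_x\big(P+\tfrac12|B|^2-\lambda U_x\big)-\rho\tilde u\,DU\big]dx,\\
I_2&=-\int_\Omega\big[\tilde\w_x\cdot(B+\mu W_x)+\rho\tilde\w\cdot DW\big]dx,\\
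I_3&=\int_\Omega\big[\tilde\bb\cdot(W_x-U_xB-DB)-\nu\tilde\bb_x\cdot B_x-\tfrac12U_x|\tilde\bb|^2\big]dx,\\
I_4&=\int_\Omega\big[(1-r^{1/\gamma})DP-(r-1)PU_x+(r^a-1)|\bar X|^2\big]dx .
\end{align*}
\end{lemma}

\begin{proof}
The pressure satisfies $Dp+\gamma pu_x=R|X|^2$, and hence
\[
(p^{1/\gamma})_t+(up^{1/\gamma})_x=ap^{-a}|X|^2 .
\]
Since $P\Psi/R=p/R+P-a^{-1}P^ap^{1/\gamma}$, this gives
\[
\frac d{dt}\int_\Omega\frac PR\Psi\,dx=\int_\Omega\big[-(p-P)u_x+(1-r^{-a})|X|^2+(1-r^{1/\gamma})DP\big]dx .
\]
The functions $\tilde u,\tilde\w,\tilde\bb$ vanish at the walls, so the other equations give
\begin{align*}
\frac d{dt}\int_\Omega\tfrac12\rho\tilde u^2dx&=\int_\Omega\big[\tilde u_x(p+\tfrac12|\bb|^2-\lambda u_x)-\rho\tilde u\,DU\big]dx,\\
\frac d{dt}\int_\Omega\tfrac12\rho|\tilde\w|^2dx&=-\int_\Omega\big[\tilde\w_x\cdot(\bb+\mu\w_x)+\rho\tilde\w\cdot DW\big]dx,\\
\frac d{dt}\int_\Omega\tfrac12|\tilde\bb|^2dx&=\int_\Omega\big[\tilde\bb\cdot(\w_x-u_x\bb-DB)-\nu\tilde\bb_x\cdot\bb_x+\tfrac12u_x|\tilde\bb|^2\big]dx .
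\end{align*}
Add the four identities, and use $\tilde\bb\cdot\bb-\frac12|\tilde\bb|^2=\frac12(|\bb|^2-|B|^2)$ together with
\[
-(X-\bar X)\cdot X+(1-r^{-a})|X|^2=-(X-\bar X)\cdot\bar X+(r^a-1)|\bar X|^2-r^{-a}|X-r^a\bar X|^2 . \qedhere
\]
\end{proof}

We argue by continuity. Assume that, on some interval $[0,t_*]\subset[0,T_0]$,
\begin{equation}\label{boot}
\cR(t)+\int_0^t\cD\,dt'\le\eps .
\end{equation}
We will improve the right-hand side to $\eps/2$.

\medskip\noindent{\bf Step 1. Inequalities of Hardy type.}
The quantity $p\rho^{-\gamma}$ does not decrease along particle paths. Hence $p\ge c\rho^\gamma$ and $\rho\le C(1+r)$. Also $1+r\le C(1+\Psi)$. So \eqref{boot} gives, for every interval $J\subset\Omega$,
\begin{equation}\label{local}
\int_J\big(1+r+\rho+\rho u^2+|\bb|^2\big)dx\le C(|J|+\eps).
\end{equation}
Since $\max(1,r^a)\le1+r$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{osc}
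\int_J|(\tilde u_x,\tilde\w_x,\tilde\bb_x)|\,dx\le C\big(1+|J|/\eps\big)^{1/2}\cD^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{pt}
|(\tilde u,\tilde\w,\tilde\bb)|^2\le C(1+\xi)\,\cD .
\end{equation}
Using $1+r\le C(1+\Psi)$ and $\cR\le\eps$ once more, we obtain, for every $L\ge0$,
\begin{equation}\label{hardy}
\frac1\eps\int_{\{\xi\ge L\}}e^{-\xi/2}(1+r)\,|(\tilde u,\tilde\w,\tilde\bb)|^2dx\le Ce^{-L/4}\,\cD .
\end{equation}

\medskip\noindent{\bf Step 2. We claim that $\rho\le C$.}
Fix $y\le\frac12$, and let $\eta(t)=x(y,t)$ and $J=(\eta,\eta+\eps)$. Half of the mass lies to the right of $\eta$, so \eqref{local} shows that $J\subset\Omega$ for small $\eps$. By \eqref{outer} and \eqref{local}, $\int_J|U_x|\,dx\le C$. Then \eqref{osc} gives $\int_J|u_x|\,dx\le C(1+\cD^{1/2})$.

Set
\[
\Theta(t)=\int_J\rho u\,\Big(1-\frac{x-\eta}\eps\Big)dx .
\]
By \eqref{local}, $|\Theta|\le C\eps$. The momentum equation gives
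\[
-\sigma(\eta,t)=\dot\Theta-\frac1\eps\int_J\sigma\,dx+\frac1\eps\int_J\rho u\,\big(u-u(\eta,t)\big)dx\le\dot\Theta+C(1+\cD),
\]
where we used \eqref{local} and $\lambda=k\eps$. Along the path, therefore,
\[
k\eps\frac d{dt}\ln\rho=-\sigma-p-\tfrac12|\bb|^2\le\dot\Theta+C_1\cD+C_1-c\rho^\gamma .
\]

We conclude as in Zlotnik's lemma \cite{Zl}. Choose $\rho_*>\max\rho_0$ with $c\rho_*^\gamma\ge C_1$. If $\rho>\rho_*$ at some time, integrate from the last earlier time at which $\rho=\rho_*$. By \eqref{boot}, this gives $k\eps\ln(\rho/\rho_*)\le C\eps$. The case $y>\frac12$ is symmetric, and the claim follows.

The functions $U^o,W^o,B^o,P^o$ are now Lipschitz in $x$, uniformly in $\eps$. Hence
\begin{equation}\label{match}
(U,W-\w^-,B,P)=(\sU,\sW,\sB,\sP)(\xi)+O(\eps\xi).
\end{equation}
We shall collect errors in the bounded function
\[
\Xi=\rho|d|+(1+\xi)e^{-\xi/2}+\eps,\qquad\text{which satisfies}\qquad\int_\Omega\Xi^2dx\le C(\cM+\eps).
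\]

\medskip\noindent{\bf Step 3. Convection in the layer.}
We claim that
\begin{equation}\label{N}
\int_0^{t}\mathcal N\,dt'\le C\eps,\qquad\text{where}\quad\mathcal N=\frac1\eps\int_\Omega\rho u^2e^{-\xi/2}dx .
\end{equation}
Let $\varphi=\int_\xi^\infty\sU e^{-\xi'/2}d\xi'$. Then $|\varphi|+|\varphi_t|\le Ce^{-\xi/2}$. Testing the continuity equation with $\chi\varphi$ gives
\[
\frac1\eps\int_0^t\!\!\int_0^{1/2}\rho u\,\sU e^{-\xi/2}dxdt'\le C\eps .
\]
By \eqref{match},
\[
u^2\le2u\sU+(u-\sU)^2\le2u\sU+2\tilde u^2+C\eps^2\xi^2 .
\]
The claim now follows from \eqref{hardy} and \eqref{boot}.

\medskip\noindent{\bf Step 4. The terms $I_1$, $I_2$ and $I_3$.}
We have $|\bar\bb-\beta|\le C\eps\xi$. The first two equations in \eqref{layer} therefore give
\[
P+\tfrac12|B|^2-\lambda U_x=\bar p+\tfrac12|\bar\bb|^2+O(\eps),\qquad B+\mu W_x=\bar\bb+O(\eps).
\]
Integrating by parts and using \eqref{ideal} and \eqref{osc}, we find
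\[
I_1+I_2\le\int_\Omega\rho\big[\tilde u(\bar u_t-DU)+\tilde\w\cdot(\bar\w_t-DW)\big]dx+C(\eps\cD)^{1/2}.
\]
Now $DU^o=\bar u_t+\omega_td+\omega(u-\bar u)$, and $DW^o$ has the same form. Also
\begin{equation}\label{uubar}
|u-\bar u|\le|\tilde u|+C|d|+Ce^{-\xi/2}.
\end{equation}
Together with Lemma \ref{profile}(a), this yields
\[
|\bar u_t-DU|+|\bar\w_t-DW|\le C\big(|\tilde u|+|d|+e^{-\xi/2}\big)+C\alpha\eps^{-1}|u|e^{-\xi/2}.
\]
By \eqref{hardy}, we conclude that
\begin{equation}\label{I12}
I_1+I_2\le C(\cR+\cM+\eps)+C\alpha(\mathcal N+\cD)+C(\eps\cD)^{1/2}.
\end{equation}

In $I_3$ we write $B_x=\rho\bar\bb_y+(B-\bar\bb)_x$. By \eqref{osc}, the first part contributes at most $C(\eps\cD)^{1/2}$. We integrate the second part by parts. By \eqref{outer} and \eqref{match},
\begin{align*}
&W_x-U_xB-DB+\nu(B-\bar\bb)_{xx}\\
&\quad=(\mathbf e-\omega\bar\bb-\bar\bb_t)+\eps^{-1}\big(m^{-1}\sB'+\sW-\sU\sB\big)'-\eps^{-1}\tilde u\,\sB'+O(\Xi+\eps|\tilde u|).
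\end{align*}
The first two terms on the right vanish. Since $|U_x|\le C+C\alpha\eps^{-1}e^{-\xi/2}$, the inequalities \eqref{pt} and \eqref{hardy} give
\begin{equation}\label{I3}
I_3\le C(\cR+\cM+\eps)+C(\alpha+\eps)\cD+C(\eps\cD)^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 5. The term $I_4$.}
In the same way,
\begin{gather*}
DP=-\gamma\omega\bar p+\eps^{-1}(\sU+\tilde u)\sP'+O(\Xi+\eps|\tilde u|),\\
PU_x=\omega\bar p+\eps^{-1}\sP\sU'+O(\Xi),\qquad|\bar X|^2=\eps^{-1}\sQ+O(\Xi).
\end{gather*}
The last equation in \eqref{layer} reads $\sP\sU'=a\sQ-\gamma^{-1}\sU\sP'$. Moreover, $|r^{1/\gamma}-1|$ and $|r^a-1|$ are at most $|r-1|$. The integrand of $I_4$ is therefore
\[
-\omega\bar p\,\Psi+\eps^{-1}\Gamma+O\big(|r-1|(\Xi+\eps|\tilde u|)\big),
\]
where
\[
\Gamma=\gamma^{-1}\sU\sP'\,\Psi-\sQ\Psi_a+(1-r^{1/\gamma})\tilde u\,\sP' .
\]
We have $|r-1|\le C\sqrt{(1+r)\Psi}$, and $\Xi$ is bounded. By \eqref{local} and \eqref{pt}, the terms other than $\Gamma$ contribute at most $C(\cR+\cM+\eps)+C\eps\cD$.

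To estimate $\Gamma$, fix $L\ge L_0$. We may assume that $s>0$, since otherwise $\Gamma=0$. For $\xi\le L$, Lemma \ref{profile}(b) gives $\sQ\ge cse^{-4L}$, $|\sU\sP'|\le Cs^2$ and $\sP'^2/\sQ\le C_Lse^{-\xi/2}$. If $\alpha$ is small in terms of $L$, Young's inequality yields
\[
\Gamma\le-\tfrac12\sQ\Psi_a+C_L\alpha^2e^{-\xi/2}(1+r)\tilde u^2 .
\]
For $\xi\ge L$, Lemma \ref{profile}(c) shows that the first term of $\Gamma$ equals $-\gamma^{-1}\sU|\sP'|\Psi\le0$. Using it to absorb the last term, we get
\[
\Gamma\le-\sQ\Psi_a+C\frac{|\sP'|}{\sU}(1+r)\tilde u^2\le-\sQ\Psi_a+Ce^{-\xi/2}(1+r)\tilde u^2 .
\]
By \eqref{hardy}, it follows that
\begin{equation}\label{I4}
I_4\le-\frac1{2\eps}\int_\Omega\sQ\Psi_a\,dx+C(\cR+\cM+\eps)+\big(Ce^{-L/4}+C_L\alpha^2+C\eps\big)\cD .
\end{equation}

\medskip\noindent{\bf Step 6. Closing the estimate.}
We have $\min(1,r^{-a})(r^a-1)^2\le C\Psi$ and $|\bar X|^2\le\eps^{-1}\sQ+C$. Hence
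\[
c\,\cD\le\int_\Omega r^{-a}|X-r^a\bar X|^2dx+\frac1{2\eps}\int_\Omega\sQ\Psi_a\,dx+C\cR .
\]
By \eqref{uubar}, we also have $\dot\cM=2\int_\Omega\rho d\,(u-\bar u)\,dx\le C(\cR+\cM+\eps)$.

Insert \eqref{I12}, \eqref{I3} and \eqref{I4} into Lemma \ref{rel}. First choose $L$ large, and then take $T_0$ and $\eps$ small. The terms containing $\cD$ on the right are then absorbed, and
\[
\frac d{dt}(\cR+\cM)+\frac c2\,\cD\le C(\cR+\cM+\eps)+C\alpha\,\mathcal N .
\]
Gronwall's inequality, \eqref{N} and $\alpha\le CT_0$ give
\begin{equation}\label{final}
\cR(t)+\cM(t)+\int_0^t\cD\,dt'\le CT_0\,\eps\qquad(t\le t_*).
\end{equation}
For small $T_0$ the right-hand side is at most $\eps/2$. By continuity, \eqref{boot} and \eqref{final} hold on all of $[0,T_0]$.

\medskip\noindent{\bf Step 7. Conclusion.}
The correctors have $L^2$ norm $O(\sqrt\eps)$, so \eqref{final} implies \eqref{rate}. The estimate \eqref{layerrate} follows from \eqref{pt}, \eqref{match} and \eqref{final}.

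The function $\bar y(\cdot,t)$ is Lipschitz and $\bar y(\bar x(y,t),t)=y$. Hence
\[
\int_0^1|y-\bar y(x(y,t),t)|^2dy\le C\cM\le C\eps .
\]
Suppose that $|y-\bar y(x(y,t),t)|=\delta$ at one point. Since $\bar y(x(y,t),t)$ is nondecreasing in $y$ with values in $[0,1]$, the same quantity is at least $\delta/2$ on an interval of length $\delta/2$. Thus $\delta^3\le C\eps$, that is,
\begin{equation}\label{mass}
\|y(\cdot,t)-\bar y(\cdot,t)\|_\infty\le C\eps^{1/3}.
\end{equation}
In particular, the cushions contain a mass of at most $C\eps^{1/3}$.

The quantity $pv^\gamma$ does not decrease along particle paths, while $\bar p\bar v^\gamma$ is constant and has the same initial value. So $\rho\le(p/\bar p)^{1/\gamma}/\bar v$. Outside the cushions, \eqref{mass} gives $1/\bar v\le\bar\rho+C\eps^{1/3}$. By \eqref{rate}, $\|p-\bar p\|_{L^1}\le C\sqrt\eps$. Altogether $\int_\Omega(\rho-\bar\rho)_+\,dx\le C\eps^{1/3}$. Both densities have mass one, so \eqref{rhorate} follows. This completes the proof of Theorem \ref{main}. \qed

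\section{Proof of Theorem \ref{thick}}

(i) By \eqref{gap}, $\ell^-(T)>0$. The bound on the mass is contained in \eqref{rhorate}. For small $\eps$, \eqref{rate} gives $\int_Jp\,dx\ge c|J|$. On the other hand,
\[
\int_Jp\,dx\le R\,\sup_J\theta\int_J\rho\,dx\le C\eps^{1/3}\sup_J\theta .
\]
This proves the bound on the temperature.

(ii) Suppose that the assertion fails. Then there are sequences $\eps\to0$ and $\delta>0$ with $\eps/\delta\to0$ and
\[
x(\delta,T)+1-x(1-\delta,T)\to0 .
\]
By Lemma \ref{basic}, $\rho\le K$. So the interval $0<x<\eps$ eventually lies in $\{y<\delta\}$ at all times. By \eqref{lower},
\[
x(\delta,T)=\int_0^\delta v(y,T)\,dy\ge K^{-2}(T-t_0)\int_0^{t_0}\!\!\int_0^\eps q\,dxdt .
\]
It follows that
\[
\Delta(t):=\int_0^\eps(|\w_x|+|\bb_x|)\,dx\le C\Big(\int_0^\eps q\,dx\Big)^{1/2}\to0\qquad\text{in }L^2(0,t_0).
\]
On $(0,\eps)$ we have $|\w-\w^-|+|\bb|\le\Delta$. By Lemma \ref{basic}, $\|u\|_\infty\le\lambda^{-1}\int_\Omega(|\tau|+p)\,dx$ is bounded in $L^2(0,T)$.

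Test the equations for $\w$ and $\bb$ with $\vartheta=(1-x/\eps)_+$:
\begin{align*}
\mathbf G(0,t)&=-\frac d{dt}\int_\Omega\rho(\w-\w^-)\vartheta\,dx-\dot\w^-\!\int_\Omega\rho\vartheta\,dx+\frac1\eps\int_0^\eps\big[\mathbf G-\rho u(\w-\w^-)\big]dx,\\
\nu\bb_x(0,t)&=-\frac d{dt}\int_\Omega\bb\,\vartheta\,dx+\frac1\eps\int_0^\eps\big[\w-\w^-+\nu\bb_x-u\bb\big]dx .
\end{align*}
The integrals containing $\vartheta$ are $O(\sqrt\eps)$ by the energy bound. The two averages are at most $C(1+\|u\|_\infty)\Delta$, which tends to zero in $L^1(0,t_0)$. Hence
\[
\int_0^t\mathbf G(0,t')\,dt'\to0,\qquad\int_0^t\nu\bb_x(0,t')\,dt'\to0,
\]
uniformly for $t\le t_0$. The same holds at $x=1$.

Now use the balance laws
\[
\dot E=\w^+\cdot\mathbf G(1,t)-\w^-\cdot\mathbf G(0,t),\qquad\frac d{dt}\int_\Omega\bb\,dx=\w^+-\w^-+\nu\bb_x\Big|_{x=0}^{x=1}.
\]
After an integration by parts in time, the first gives $E(t_0)\to E_0$. The second gives
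\[
\int_\Omega\big(\bb(x,t_0)-\bb_0\big)dx\to\int_0^{t_0}(\w^+-\w^-)\,dt .
\]
Since $|\int_\Omega\bb\,dx|\le\sqrt{2E}$, this contradicts \eqref{shear}.

In both cases, along a sequence $\eps\to0$, some fixed compact subinterval of $\Omega$ contains a mass that tends to zero at time $T$. The density therefore cannot converge locally uniformly to a positive limit, and no BL-thickness exists. \qed

\section{Proof of Theorem \ref{nogo}}

Let $\chi_\delta(x)=\chi(x/\delta)$, with $\chi$ as in Section 2.4. We write $\limsup$ for the upper limit along the given solutions, with $\delta$ fixed. The energy is bounded by Lemma \ref{basic}. On the support of $\chi_\delta'$ the solutions converge uniformly, and $|\bar u|\le C\delta$ there.

We first show that no energy concentrates at the wall. Testing the continuity equation with $\chi_\delta$ gives
\[
\limsup\ \sup_t\int_\Omega\rho\chi_\delta\,dx\le C\delta .
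\]
Testing the momentum equation with $x\chi_\delta$ gives
\[
\iint_{Q_T}\big(\rho u^2+p+\tfrac12|\bb|^2\big)(x\chi_\delta)'\,dxdt=\Big[\int_\Omega\rho u\,x\chi_\delta\,dx\Big]_0^T-\lambda\iint_{Q_T}u\,(x\chi_\delta)''dxdt .
\]
The right-hand side has upper limit $O(\delta)$, and $(x\chi_\delta)'=1$ on $[0,\delta/4]$. Put
\[
\mathcal E=\frac pR+\tfrac12\rho u^2+\tfrac12\rho|\w-\w^-|^2+\tfrac12|\bb|^2 .
\]
Since $\w$ is bounded, the last two estimates imply
\begin{equation}\label{noconc}
\limsup\iint_{Q_T}\chi_\delta\,(\mathcal E+\rho)\,dxdt\le C\delta .
\end{equation}

The energy balance in the frame of the wall is $\mathcal E_t+\mathcal F_x=-\rho(\w-\w^-)\cdot\dot\w^-$, with flux
\begin{align*}
\mathcal F={}&u\big(\mathcal E+p+\tfrac12|\bb|^2\big)-(\w-\w^-)\cdot\bb\\
&-\Big(\frac\lambda2u^2+\frac\mu2|\w-\w^-|^2+\frac\nu2|\bb|^2+\kappa_0\int_0^\theta\hat\kappa\Big)_x .
\end{align*}
By \eqref{ibc}, $\mathcal F=0$ at $x=0$. Test the balance with $f(t)\chi_\delta(x)$, where $f\in C_c^\infty(0,T)$. By \eqref{noconc},
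\[
\limsup\Big|\iint_{Q_T}f\chi_\delta'\,\mathcal F\,dxdt\Big|\le C_f\,\delta .
\]
Inside $Q_T$, $\mathcal F$ converges in distributions to the continuous function
\[
\bar{\mathcal F}=\bar u\big(\bar{\mathcal E}+\bar p+\tfrac12|\bar\bb|^2-\bar\lambda\bar u_x\big)-(\bar\w-\w^-)\cdot\bar\bb .
\]
Letting $\delta\to0$, we obtain $\bar{\mathcal F}(0,t)=0$. Since $\bar u(0,t)=0$, this is $(\bar\w-\w^-)\cdot\bar\bb=0$.

Under \eqref{stew}, the last expression equals $\sqrt{\nu/\mu}\,|\bar\bb|^2$. It follows that $\bar\bb=0$ and $\bar\w=\w^-$ at the wall. The proof is complete. \qed

\begin{thebibliography}{99}
\bibitem{CLX} X. Cui, S. Li, F. Xie, Vanishing viscosity limit for compressible magnetohydrodynamics equations with transverse background magnetic field, arXiv:2209.10779.
\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979), 167--179.
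\bibitem{FJN} J. Fan, S. Jiang, G. Nakamura, Vanishing shear viscosity limit in the magnetohydrodynamic equations, Comm. Math. Phys. 270 (2007), 691--708.
\bibitem{Fe} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979), 53--98.
\bibitem{FS} H. Frid, V. Shelukhin, Boundary layers for the Navier--Stokes equations of compressible fluids, Comm. Math. Phys. 208 (1999), 309--330.
\bibitem{GP} D. G\'erard-Varet, M. Prestipino, Formal derivation and stability analysis of boundary layer models in MHD, arXiv:1612.02641.
\bibitem{Ha} A. Harten, On the symmetric form of systems of conservation laws with entropy, J. Comput. Phys. 49 (1983), 151--164.
\bibitem{JZ} S. Jiang, J. Zhang, On the vanishing resistivity limit and the magnetic boundary-layers for one-dimensional compressible magnetohydrodynamics, arXiv:1505.03596.
\bibitem{Ka} T. Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary, in Seminar on Nonlinear Partial Differential Equations, Springer, 1984, 85--98.
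\bibitem{KS} A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, J. Appl. Math. Mech. 41 (1977), 273--282.
\bibitem{LL} J. Li, M. Li, Global well-posedness of planar MHD system without heat conductivity, arXiv:2506.18057.
\bibitem{LTT} S. Li, T. Tang, Y. Tang, A Kato-type criterion for vanishing viscosity and magnetic diffusivity limits for compressible magnetohydrodynamics, arXiv:2611.14096.
\bibitem{LXY} C.-J. Liu, F. Xie, T. Yang, Justification of Prandtl ansatz for MHD boundary layer, arXiv:1704.00523.
\bibitem{Ma} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\bibitem{QYYZ} X. Qin, T. Yang, Z. Yao, W. Zhou, A study on the boundary layer for the planar magnetohydrodynamics system, Acta Math. Sci. 35 (2015), 787--806.
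\bibitem{St} K. Stewartson, On the motion of a non-conducting body through a perfectly conducting fluid, J. Fluid Mech. 8 (1960), 82--96.
\bibitem{Su} F. Sueur, On the inviscid limit for the compressible Navier--Stokes system in an impermeable bounded domain, J. Math. Fluid Mech. 16 (2014), 163--178.
\bibitem{YZ} X. Ye, J. Zhang, Vanishing shear viscosity limit and boundary layer for the one-dimensional full compressible MHD equations with large data, arXiv:1505.03598.
\bibitem{ZQQ} W. Zhou, X. Qin, C. Qu, Vanishing shear viscosity and boundary layers for plane magnetohydrodynamics flows, arXiv preprint, November 2015.
\bibitem{Zl} A. A. Zlotnik, Uniform estimates and stabilization of symmetric solutions of a system of quasilinear equations, Differ. Equ. 36 (2000), 701--716.
\end{thebibliography}

\end{document}
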